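\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\E{\mathscr{E}}
\def\R{\mathscr{R}}
\def\A{\mathscr{A}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\rig{\mathrm{rig}}
\def\dx{\tfrac{d}{dx}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{rmk}[Theorem]{Remark}

\begin{document}
\title{Overconvergence of Colmez's equivariant sheaves}
\author{Claude}
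\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez attached a $\GL_2(\Q_p)$-equivariant sheaf on $\PP^1(\Q_p)$ to every $p$-adic representation $V$ of $\Gal(\bar{\Q}_p/\Q_p)$ and every central character. We determine when this sheaf is overconvergent, for $V$ of arbitrary dimension. The answer is a quadratic equation for the Sen operator of $V$. Earlier results covered no irreducible representation of dimension greater than two. We also determine, when $V$ has only scalar endomorphisms, all changes of coordinate that preserve the overconvergent $(\varphi,\Gamma)$-module of $V$. This gives a new characterization of the irreducible representations which come from $p$-divisible groups over a finite extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the analytic operations on $(\varphi,\Gamma)$-modules which Colmez introduced in order to construct the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$ (\cite{Mira}, \cite{Col}). These operations are defined over Fontaine's field $\E$. On the other hand, $p$-adic Hodge theory and locally analytic vectors are only visible on the overconvergent part of a $(\varphi,\Gamma)$-module (\cite{CC}, \cite{Ber}). We decide which operations preserve the overconvergent part.

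Let $L/\Q_p$ be a finite extension, and let $V$ be a continuous representation of $\Gal(\bar{\Q}_p/\Q_p)$ on an $L$-vector space of dimension $d$. Let $D$ be its \'etale $(\varphi,\Gamma)$-module over $\E$, and let $D^\dagger\subset D$ be the submodule of overconvergent elements. We write $\Theta$ for the Sen operator on $\C_p\otimes_{\Q_p}V$, normalized so that the cyclotomic character $\chi$ has weight $1$. We write $\End(V)$ for the algebra of $L$-linear \emph{Galois-equivariant} endomorphisms of $V$, which we also regard as operators on $\C_p\otimes_{\Q_p}V$.

Colmez views $D$ as the global sections of a sheaf $U\mapsto D\boxtimes U$ on $\Z_p$, whose sections behave like measures. They can be multiplied by a function $\alpha$ and pushed forward along a local diffeomorphism $f$, by a limit of Riemann sums:
\[
f_*m_\alpha(z)=\lim_{n\to\infty}\ \sum_{i\in U \bmod p^n}\alpha(i)\,(1+T)^{f(i)}\,\sigma_{p^nf'(i)}\,\psi^n\bigl((1+T)^{-i}z\bigr).
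\]
Here $\sigma_\lambda\in\Gamma$ for $\lambda\in\Z_p^\times$, and $\sigma_{p^k\lambda}=\varphi^k\sigma_\lambda$. We call such an operator \emph{overconvergent} if it carries $D^\dagger\boxtimes U$ into $D^\dagger$.

Let $\delta\colon\Q_p^\times\to L^\times$ be a continuous character. Taking $U=\Z_p^\times$, $f(x)=1/x$ and $\alpha=\delta$ gives an involution $w_\delta$ of $D^{\psi=0}$. Gluing two copies of $D$ along $w_\delta$ yields a $\GL_2(\Q_p)$-equivariant sheaf on $\PP^1(\Q_p)$, with global sections $D\boxtimes_\delta\PP^1$. The overconvergent sections form an equivariant subsheaf exactly when $w_\delta$ is overconvergent. Our main theorem says when this happens.

\begin{thma}
Let $V$ and $\delta$ be arbitrary, and let $\kappa=\delta'(1)$ be the weight of $\delta$. Then $w_\delta$ is overconvergent if and only if
\[
\Theta^2-(\kappa+1)\Theta\in\End(V).
\]
\end{thma}

For example, $w_1$ is overconvergent whenever $V$ is the rational Tate module of a $p$-divisible group over $\Z_p$ or of an abelian variety over $\Q_p$. This gives absolutely irreducible examples in every dimension. If $V$ is absolutely irreducible with at least three distinct Sen weights, then no $w_\delta$ is overconvergent.

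We recall what was known. Colmez proved overconvergence for $d=2$ and $\delta=\chi^{-1}\det V$, \cite[Chapter V]{Col}. This underlies his description of the locally analytic vectors in the Banach representation attached to $V$. Colmez and Dospinescu, \cite{CD}, extended the result to all \emph{$G$-compatible} pairs $(D,\delta)$, which are the pairs arising from unitary Banach representations of $G=\GL_2(\Q_p)$. Both proofs use the Banach representation. By work of Pa\v{s}k\=unas, \cite{Pas}, and of Colmez, Dospinescu and Pa\v{s}k\=unas, \cite{CDP}, an absolutely irreducible $V$ in a $G$-compatible pair has dimension at most two. The constructions over the Robba ring in \cite{Poids} and \cite{GRJ} also concern rank two. To our knowledge, the question had not been decided for any absolutely irreducible $V$ with $d\geq3$.

In rank two, Dospinescu, \cite{Dos}, computed the action of $\mathfrak{gl}_2$ on the sheaf and related the Casimir element to the Sen polynomial. The quadratic expression in Theorem A, and the Lie algebra action that we integrate, are taken from his formulas. Our proof uses no representation theory of $\GL_2(\Q_p)$. In particular, it reduces Colmez's theorem for $d=2$ to the Cayley--Hamilton identity for $\Theta$.

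The second theorem treats an arbitrary change of coordinate. The answer follows Lie's list of the three geometries of the line.

\begin{thmb}
Assume that $\End(V)=L$. Let $U\subset\Z_p$ be compact open, and let $f\colon U\to\Z_p$ be locally analytic with nowhere vanishing derivative.
\begin{enumerate}
\item[(i)] If $\Theta\in L$, or if $V$ is de Rham with Hodge--Tate weights in $\{0,1\}$, then $f_*$ is overconvergent.
\item[(ii)] If $V$ is not as in \textup{(i)} but $\Theta^2-\Theta\in L$, then $f_*$ is overconvergent if and only if $f$ is locally fractional linear.
\item[(iii)] If $\Theta^2-\Theta\notin L$, then $f_*$ is overconvergent if and only if $f$ is locally affine.
\end{enumerate}
\end{thmb}

Thus a single operator, such as push-forward along $x\mapsto x^2$, detects $p$-divisible groups, see Corollary \ref{pdiv}. We do not treat representations with non-scalar endomorphisms in Theorem B. For multiplication by functions, no hypothesis on $V$ is needed.

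\begin{thmc}
Let $\alpha\colon U\to L^\times$ be locally analytic and not locally constant. Then $m_\alpha$ is overconvergent if and only if $\Theta\in\End(V)$.
\end{thmc}

When $\alpha$ is a polynomial of degree one, $m_\alpha$ is essentially the connection on the unit-root $F$-isocrystal $D$. That case can be deduced from theorems of Tsuzuki, \cite{Tsu}, and Sen, \cite{Sen}. Multiplication by characters on Berger's differential equation was constructed by Rodrigues Jacinto, \cite{RJ}, by expanding on small discs. We use the same device.

Here is the idea of the proofs. The $n$-th Riemann sum is only defined on an annulus $0<v(T)\leq r/p^n$, so no fixed annulus sees all of them. However, if one restricts to a disc $i+p^n\Z_p$ and rescales, then the annulus $r/p^{n+1}\leq v(T)\leq r/p^n$ becomes independent of $n$, and $f$ becomes affine up to an error of size $p^{-n}$. If the relevant Lie algebra acts without poles, this error can be exponentiated. The corrected Riemann sums then agree exactly, and they glue.

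For the converse, we rescale a single overconvergent operator around a point and differentiate. The derivative always exists as a formal Laurent series. A recursion using $\psi$ shows that it converges on an annulus. It differs from an explicit operator, which has poles at the $p$-power roots of unity, by a term that comes from an endomorphism of $V$. This endomorphism must then cancel the poles.

Section 2 collects the necessary facts on $(\varphi,\Gamma)$-modules and proves the basic estimate for Riemann sums. Section 3 proves that our conditions are sufficient, and Section 4 proves that they are necessary. In Section 5 we deduce the three theorems and the application to $p$-divisible groups.

\section{Preparations on $(\varphi,\Gamma)$-modules}

\subsection{Annuli}

We normalize $|p|=p^{-1}$. For a formal Laurent series $z=\sum_{k\in\Z}[z]_kT^k$ with coefficients in $L^d$, and $r>0$, put
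\[
|z|_r=\sup_k|[z]_k|\,p^{-kr},\qquad \|z\|_r=\sup_{0<s\leq r}|z|_s .
\]
For a closed interval $I\subset(0,\infty)$, let $\R^I$ be the Banach algebra of series over $L$ converging on the annulus $v(T)\in I$. Let $\R$ be the Robba ring, $\E^\dagger\subset\R$ the field of series with bounded coefficients, and $\E$ its $p$-adic completion. For $\lambda\in\Z_p\setminus\{0\}$ one has $\sigma_\lambda(T)=(1+T)^\lambda-1$.

A Galois-stable lattice in $V$ gives a lattice $D_0\subset D$. By the theorem of Cherbonnier and Colmez, \cite{CC}, $D_0$ has a basis which is also an $\E^\dagger$-basis of $D^\dagger$, and $\End(V)$ is the endomorphism algebra of the $(\varphi,\Gamma)$-module $D^\dagger$. We fix such a basis. Then the elements of $D$, of $D_\rig=\R\otimes_{\E^\dagger}D^\dagger$ and of $D^I=(\R^I)^d$ are Laurent series. The coefficients are continuous for the weak topology of $D_0$.

Fix a sufficiently small $r_0<1$. All radii below are rational and at most $r_0$, and all intervals lie in $(0,r_0]$. Then $\Gamma$ acts on $D^I$, and $\varphi$ maps $D^I$ to $D^{I/p}$. Put $D^{\dagger,r}=D^\dagger\cap D^{[r,r]}$, with the norm $\|\cdot\|_r$. It is stable under $\psi$.

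For an affine map $j(x)=\lambda x+\mu$ with $\lambda\in\Z_p\setminus\{0\}$ and $\mu\in\Z_p$, let $j_*=(1+T)^\mu\sigma_\lambda$. We write
\[
j_{i,n}(x)=i+p^nx,\qquad z_{i,n}=\psi^n\bigl((1+T)^{-i}z\bigr),\qquad\text{so that}\quad z=\sum_{0\leq i<p^n}j_{i,n*}z_{i,n}.
\]

\begin{lemma}\label{norms}
\textup{(i)} The map $z\mapsto(z_{i,n})_{0\leq i<p^n}$ identifies $D^{I/p^n}$ with $(D^I)^{p^n}$. There is a constant $C$, independent of $n$, such that
\[
C^{-1}\max_i|z_{i,n}|_r\leq|z|_{r/p^n}\leq C\max_i|z_{i,n}|_r .
\]

\textup{(ii)} The group of invertible affine maps of $\Z_p$ acts on $D^I$, and the action is locally analytic for the operator norm. In particular, it is uniformly bounded, and $\|j_*-1\|\leq C_I\,p^{-N}$ if $j\equiv\mathrm{id}\bmod p^N$.
\end{lemma}

\begin{proof}
These facts are standard, cf. \cite[\S4.1]{Ber} and \cite[\S2.2]{KPX}. We explain why $C$ is independent of $n$. On the circle $v(T)=r/p^n$ one has $|\varphi^n(T)-T^{p^n}|<|T^{p^n}|$, because $r<1$. Hence $1,T,\dots,T^{p^n-1}$ is an orthogonal basis over $\varphi^n(\R^{[r,r]})$, with norms between $p^{-r}$ and $1$. It differs from the basis $(1+T)^i$ by a matrix in $\GL_{p^n}(\Z)$. This settles the case of trivial $D$.

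In general, let $F$ be the matrix of $\varphi$. The entries of $F^{\pm1}$ are overconvergent with integral coefficients. By convexity, $|F^{\pm1}|_s\leq p^{hs}$ for some $h$ and all $s\leq r_0$. So the matrix $F\varphi(F)\cdots\varphi^{n-1}(F)$ of $\varphi^n$ and its inverse have norm at most $p^{hr/(p-1)}$ on the circle $v(T)=r/p^n$.
\end{proof}

\begin{lemma}\label{baire}
A compact subgroup $K$ of $D_0$ which is contained in $D^\dagger$ is a bounded subset of $D^{\dagger,r}$ for all small $r$.
\end{lemma}

\begin{proof}
The subgroups $K_n=\{z\in K:\|z\|_{1/n}\leq n\}$ are closed, increasing, and cover $K$. By Baire's theorem, one of them is open, hence of finite index. Therefore $K=K_n$ for large $n$.
\end{proof}

Throughout, $M$ denotes Colmez's module $D_0^\sharp$. We use only the following properties, \cite[\S II.4, \S II.7]{Mira}: it is a compact $\mathcal{O}_L[[T]]$-submodule of $D_0$, it spans $D$ over $\E$, it satisfies $\psi(M)=M$, and it is contained in $D^\dagger$.

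\subsection{The Sen operator}

Let $t=\log(1+T)$, and let $\nabla$ be the derivative of $\lambda\mapsto\sigma_\lambda$ at $\lambda=1$. The Lie algebra of the affine group acts through $t$ and $\nabla$. On $D_\rig[1/t]$ we have the operator $\partial=t^{-1}\nabla$. For $j(x)=\lambda x+\mu$, one has
\begin{equation}\label{relations}
\begin{gathered}
{[\partial,t]}=1,\qquad t^k\partial^k=\nabla(\nabla-1)\cdots(\nabla-k+1),\\
tj_*=\lambda^{-1}j_*t,\qquad \partial j_*=j_*(\lambda\partial+\mu),\qquad \psi\nabla=\nabla\psi,\qquad\psi t=p^{-1}t\psi .
\end{gathered}
\end{equation}

We recall the link with $p$-adic Hodge theory, \cite[\S5]{Ber}. The zeros of $t$ are the points $\zeta-1$ with $\zeta\in\mu_{p^\infty}$, and they are simple. At each zero with $v(\zeta-1)\leq r_0$, the fibre of $D_\rig$ is Sen's module of $V$, and $\nabla$ acts on it as $\Theta$. The completed stalk $\Lambda$ is Fontaine's module $D_{\mathrm{dif}}^+$. The representation $V$ is de Rham if and only if $\Lambda[1/t]$ has a basis killed by $\nabla$. In that case, let $N$ be the lattice spanned by such a basis. The Hodge--Tate weights lie in $\{0,1\}$ if and only if $tN\subset\Lambda\subset N$.

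\begin{lemma}\label{sen}
Let $P\in L[X]$.

\textup{(i)} If $P(\Theta)=c\in\End(V)$, then $t^{-1}(P(\nabla)-c)$ is a bounded operator on every $D^I$.

\textup{(ii)} Let $c\colon M\to D^\dagger$ be a map with $c(z)\equiv P(\nabla)z\bmod tD_\rig$ for all $z\in M$. Then $P(\Theta)\in\End(V)$, and $c$ is the restriction of the corresponding endomorphism of $D^\dagger$.
\end{lemma}

\begin{proof}
In (i), the image of $P(\nabla)-c$ vanishes at all zeros of $t$, and multiplication by $t$ is a closed embedding of $D^I$ into itself.

For (ii), note that a nonzero element of $\E^\dagger$ has no zeros near the boundary of the unit disc. Thus $D^\dagger$ embeds into $D_\rig/tD_\rig$. On this quotient, $P(\nabla)$ is $\R$-linear and commutes with $\varphi$ and $\Gamma$. It carries $M$ into $D^\dagger$, and $M$ spans $D^\dagger$ over $\E^\dagger$. So it restricts to an endomorphism of the $(\varphi,\Gamma)$-module $D^\dagger$ which extends $c$. On the fibre at a zero of $t$ near the boundary, this endomorphism is $P(\Theta)$.
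\end{proof}

\begin{lemma}\label{derham}
The representation $V$ is de Rham with Hodge--Tate weights in $\{0,1\}$ if and only if $t\partial^2$ and $t\partial^3$ preserve $D_\rig$. In that case, $t\partial^k$ preserves $D^I$ for all $k\geq0$, and has norm at most $C_I^{k+1}$ for some constant $C_I$.
\end{lemma}

\begin{proof}
Suppose that $V$ is de Rham with weights in $\{0,1\}$. Then $\partial N\subset N$, so $t\partial^k\Lambda\subset tN\subset\Lambda$ at every zero of $t$. Thus $t\partial^k$ preserves $D^I$ and $D_\rig$. The sum $\Delta=\sum_k\partial^kD^I$ is an $\R^I$-submodule of $t^{-1}D^I$, and hence is closed. The operator $\partial$ is bounded on $\Delta$, and $t\Delta\subset D^I\subset\Delta$. This gives the estimate.

Conversely, suppose that $t\partial^2$ and $t\partial^3$ preserve $D_\rig$. Then they preserve the stalk $\Lambda$ at a zero of $t$ near the boundary. The first condition says that $\Theta(\Theta-1)=0$, so that $\operatorname{im}\Theta=\ker(\Theta-1)$. As $\nabla$ acts on $t^{-1}\Lambda/\Lambda$ by $\Theta-1$, we get
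\[
\Lambda+\partial\Lambda=\{y\in t^{-1}\Lambda:\nabla y\in\Lambda\}.
\]
Call this lattice $N$. For $z\in\Lambda$, the element $y=\partial^2z$ lies in $t^{-1}\Lambda$, and $\nabla y=t\partial^3z\in\Lambda$. So $N$ is stable under $\partial$. It therefore has a horizontal basis, and $tN\subset\Lambda\subset N$.
\end{proof}

\subsection{Symbols and their Riemann sums}

\begin{defn}
A \emph{symbol} on a compact open $U\subset\Z_p$ is a pair $\ba=(f,\alpha)$ of locally analytic maps $f\colon U\to\Z_p$ and $\alpha\colon U\to L^\times$, with $f'$ nowhere zero. It is \emph{affine} if $f$ is affine and $\alpha$ is constant. A symbol on $\Z_p$ is \emph{normalized} if $f(0)=0$ and $f'(0)=\alpha(0)=1$. It has \emph{level} $N\geq1$ if
\[
f-x\in p^N\Z_p\langle x\rangle,\qquad \alpha-1\in p^N\mathcal{O}_L\langle x\rangle .
\]
\end{defn}

Symbols are composed by the rule $(f,\alpha)\circ(g,\beta)=(f\circ g,\beta\cdot(\alpha\circ g))$, and we identify a map $f$ with $(f,1)$. We write $\ba_*=f_*m_\alpha$. Colmez proves in \cite[\S\S V.1--V.2]{Mira} that the Riemann sums of the introduction converge in the weak topology, that $\ba_*$ is continuous, and that $(\ba\circ\bb)_*=\ba_*\bb_*$. For an affine symbol $(j,\nu)$ one gets $\nu j_*$. We call $\ba$ overconvergent if $\ba_*$ is.

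For $i\in U$ and $n$ large, there is a unique factorization
\begin{equation}\label{factor}
\ba\circ j_{i,n}=g_{i,n}\circ\ba_{i,n}
\end{equation}
with $g_{i,n}$ affine and $\ba_{i,n}$ normalized, namely
\[
g_{i,n}=\bigl(f(i)+p^nf'(i)x,\ \alpha(i)\bigr),\qquad
\ba_{i,n}=\Bigl(\frac{f(i+p^nx)-f(i)}{p^nf'(i)},\ \frac{\alpha(i+p^nx)}{\alpha(i)}\Bigr).
\]
Let $S_n(\ba)$ be the $n$-th Riemann sum. Summing over $i\in U$ with $0\leq i<p^n$, we have
\begin{equation}\label{sums}
S_n(\ba)z=\sum_ig_{i,n*}z_{i,n},\qquad \ba_*z=\sum_ig_{i,n*}(\ba_{i,n})_*z_{i,n}.
\end{equation}

An element $y\in D$ is overconvergent if and only if $g_{i,n*}y$ is. Hence, for any large $n$, the symbol $\ba$ is overconvergent if and only if $\ba_{i,n}$ is overconvergent for all $i\in U$. For large $n$ these symbols have level $1$, which will allow us to assume that $\ba$ has level $1$. In that case, \eqref{factor} and \eqref{sums} hold for all $n\geq0$, and Lemma \ref{norms} gives
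\begin{equation}\label{gbound}
|g_{i,n*}y|_{r/p^n}\leq C|y|_r ,
\end{equation}
with $C$ independent of $\ba$, $i$ and $n$.

\begin{lemma}\label{riemann}
For each $r$ there is a constant $C$ with the following property. For all symbols $\ba$ of level $N$, all $z\in D^{\dagger,r}$, $m\geq0$ and $k\in\Z$,
\[
\bigl|[\ba_*z-S_m(\ba)z]_k\bigr|\leq C\,p^{-N-m}\,\|z\|_r\;p^{\max(k,0)\,r/p}.
\]
\end{lemma}

\begin{proof}
Let $i'=i+p^ml$ with $0\leq i<p^m$ and $0\leq l<p$. The component $z_{i',m+1}$ enters $S_m(\ba)z$ through the affine symbol $g=g_{i,m}\circ j_{l,1}$. It enters $S_{m+1}(\ba)z$ through $g_{i',m+1}=g\circ h$, where
\[
h=\Bigl(\frac{f(i')-f(i)-f'(i)(i'-i)}{p^{m+1}f'(i)}+\frac{f'(i')}{f'(i)}\,x,\ \frac{\alpha(i')}{\alpha(i)}\Bigr).
\]
By Taylor's formula, $h$ is congruent to the identity modulo $p^{N+m-1}$. Lemma \ref{norms} gives
\[
|S_{m+1}(\ba)z-S_m(\ba)z|_{r/p^{m+1}}\leq Cp^{-N-m}\|z\|_r .
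\]
So the $k$-th coefficient of this difference is at most $Cp^{-N-m}\|z\|_r\,p^{kr/p^{m+1}}$ in absolute value. Now add up these differences for $m,m+1,\dots$.
\end{proof}

\section{From Lie algebra actions to overconvergence}

\subsection{Statement of result}

For $\kappa\in L$, call a symbol $(f,\alpha)$ \emph{$\kappa$-projective} if $f$ is locally fractional linear and $\alpha'/\alpha=-\kappa f''/(2f')$. This condition is stable under composition with affine symbols. If it holds, then for large $n$
\begin{equation}\label{mobius}
\ba_{i,n}=\Bigl(\frac{x}{1-sx},\ (1-sx)^\kappa\Bigr),\qquad s=p^n\frac{f''(i)}{2f'(i)} .
\end{equation}

\begin{Theorem}\label{sufficient}
A symbol $\ba=(f,\alpha)$ is overconvergent in each of the following cases.
\begin{enumerate}
\item[(a)] $\Theta^2-(\kappa+1)\Theta=c\in\End(V)$, and $\ba$ is $\kappa$-projective.
\item[(b)] $\Theta=c\in\End(V)$.
\item[(c)] $V$ is de Rham with Hodge--Tate weights in $\{0,1\}$, and $\alpha=1$.
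\end{enumerate}
\end{Theorem}

We may assume that $\ba$ has level $1$. Fix $z\in D^{\dagger,r}$, and put $I=[r/p,r]$. We have to show that $\ba_*z\in D^\dagger$.

\subsection{The action on a fixed annulus}

Let $\A=L\langle p^mx\rangle$ be the algebra of functions on the disc $|x|\leq p^m$, where $m\geq0$ will be chosen below. Let $\mathfrak{g}$ be the Banach Lie algebra of operators $u=\xi\dx+\eta$ on $\A$, with $\xi,\eta\in\A$. For $j=j_{l,1}$ put
\[
u^j=p^{-1}\xi(l+px)\dx+\eta(l+px).
\]
In each case of the theorem, we define a closed subalgebra $\mathfrak{h}\subset\mathfrak{g}$, stable under $u\mapsto u^j$, and operators $\rho(u)$ for $u\in\mathfrak{h}$.

In case (a), $\mathfrak{h}$ is spanned by $1$, $\dx$, $x\dx$ and $u_\kappa=x^2\dx-\kappa x$. We let $\rho$ send these to
\[
1,\qquad t,\qquad\nabla,\qquad t^{-1}\bigl(\nabla^2-(\kappa+1)\nabla-c\bigr).
\]
In case (b), we take $\mathfrak{h}=\mathfrak{g}$, and with $\partial_c=t^{-1}(\nabla-c)$ we put
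\[
\rho(\xi\dx+\eta)=t\,\xi(\partial_c)+c\,\xi'(\partial_c)+\eta(\partial_c).
\]
In case (c), $\mathfrak{h}$ consists of the operators with $\eta$ constant, and $\rho(\xi\dx+\eta)=t\,\xi(\partial)+\eta$.

\begin{lemma}\label{lie}
For $m$ large, $\rho$ is a bounded anti-homomorphism from $\mathfrak{h}$ to the Lie algebra of bounded operators on $D^J$, for each of the intervals $J=I$, $[r,r]$, $[r/p,r/p]$. It sends $1,\dx,x\dx$ to $1,t,\nabla$. Moreover, $\rho(u)j_*=j_*\rho(u^j)$ as maps $D^{[r,r]}\to D^{[r/p,r/p]}$.
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{sen}(i) in cases (a) and (b), and from Lemma \ref{derham} in case (c), once $p^m$ exceeds the norm of $\partial_c$, respectively the constants $C_J$. By continuity, it is enough to check the identities for polynomial $\xi$ and $\eta$, and we may invert $t$.

By \eqref{relations}, the rule $x\mapsto\partial$, $\dx\mapsto t$ defines an anti-homomorphism $\rho_0$ on the Weyl algebra, and $\rho_0(u)j_*=j_*\rho_0(u^j)$. This gives case (c).

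The operator $\partial_c$ has the same commutation relations with $t$ and $j_*$ as $\partial$. Also, $\xi\dx+\eta\mapsto\xi\dx+c\xi'+\eta$ is a homomorphism of Lie algebras which commutes with $u\mapsto u^j$. This gives case (b).

In case (a), we have $\rho(u_\kappa)=\rho_0(u_\kappa)-ct^{-1}$, and $\rho=\rho_0$ on the span of $1,\dx,x\dx$. This span contains $[\dx,u_\kappa]$ and $u_\kappa^j-pu_\kappa$, while $[x\dx,u_\kappa]=u_\kappa$. The claims therefore follow from
\[
[ct^{-1},t]=0,\qquad ct^{-1}j_*=p\,j_*ct^{-1},\qquad [ct^{-1},\nabla]=ct^{-1}.\qedhere
\]
\end{proof}

Consider symbols $\bb=(g,\beta)$ for which $g-x$ and $\beta-1$ lie in $\A$ and are small. They act on $\A$ by $\bb^*\phi=\beta\cdot(\phi\circ g)$, and $(\bb_1\circ\bb_2)^*=\bb_2^*\bb_1^*$. The logarithm of $\bb^*$ lies in $\mathfrak{g}$. Indeed, $x\mapsto g$, $y\mapsto\beta y$ is an automorphism of $\A\langle y\rangle$ close to the identity, so its logarithm is a derivation, which we restrict to $\A y$.

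Let $H$ be the set of such symbols with $\log\bb^*\in\mathfrak{h}$. For $\bb\in H$ close to the identity, define
\[
B(\bb)=\exp\rho(\log\bb^*).
\]

\begin{lemma}\label{group}
For symbols in $H$ that are sufficiently close to the identity, the following hold.
\begin{enumerate}
\item[(i)] $\|B(\bb)-1\|\leq C\|\bb^*-1\|$.
\item[(ii)] $B(\bb_1\circ\bb_2)=B(\bb_1)B(\bb_2)$, and $B(h)=h_*$ if $h$ is affine.
\item[(iii)] $B(\bb)j_*=j_*B(j^{-1}\circ\bb\circ j)$ on $D^{[r,r]}$, for $j=j_{l,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the boundedness of $\rho$. Part (ii) follows from the Campbell--Hausdorff formula and Lemma \ref{norms}(ii). For (iii), if $\bb^*=\exp u$, then $(j^{-1}\circ\bb\circ j)^*=\exp u^j$. Now exponentiate the last identity of Lemma \ref{lie}.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{sufficient}]
The coefficient of $x^k$ in the first entry of $\ba_{i,n}$ is divisible by $p^{(k-1)n}$ for $k\geq2$, and in the second entry by $p^{kn}$. Hence $\|\ba_{i,n}^*-1\|=O(p^{-n})$ on $\A$, uniformly in $i$. Moreover, $\ba_{i,n}\in H$ for large $n$. This is clear in cases (b) and (c), and in case (a) we have $\ba_{i,n}^*=\exp(su_\kappa)$ by \eqref{mobius}. So for all $n\geq n_0$ we can form the corrected Riemann sum
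\[
y_n=\sum_{0\leq i<p^n}g_{i,n*}B(\ba_{i,n})z_{i,n}\ \in D^{I/p^n}.
\]

We claim that $y_n=y_{n+1}$ on the circle $v(T)=r/p^{n+1}$, after increasing $n_0$. Let $j=j_{l,1}$ and $i'=i+p^nl$. By uniqueness in \eqref{factor}, there is an affine symbol $h$ with
\[
j^{-1}\circ\ba_{i,n}\circ j=h\circ\ba_{i',n+1},\qquad g_{i,n}\circ j\circ h=g_{i',n+1}.
\]
The first equation shows that $h$ tends to the identity as $n\to\infty$, uniformly in $i$ and $l$. By Lemma \ref{group},
\[
g_{i,n*}B(\ba_{i,n})j_*=g_{i,n*}j_*h_*B(\ba_{i',n+1})=g_{i',n+1*}B(\ba_{i',n+1}).
\]
As $z_{i,n}=\sum_lj_{l,1*}z_{i+p^nl,n+1}$, the claim follows.

Thus the $y_n$ are one and the same Laurent series $y$, and it converges for $0<v(T)\leq r/p^{n_0}$. By Lemma \ref{norms}(i), the numbers $|z_{i,n}|_r$ are bounded. Lemma \ref{group}(i) and \eqref{gbound} now give
\[
|y-S_n(\ba)z|_{r/p^n}=O(p^{-n}).
\]
Hence $S_n(\ba)z$ tends to $y$ coefficient by coefficient, and so $\ba_*z=y$. This series has bounded coefficients and converges near the boundary, which means that it lies in $D^\dagger$.
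\end{proof}

\begin{rmk}
The definition and gluing of the $y_n$ apply to any $z\in D_\rig$. So in the cases of Theorem \ref{sufficient}, $\ba_*$ extends continuously to $D_\rig$. In particular, when the condition of Theorem A holds, Colmez's sheaf has a version $D_\rig\boxtimes_\delta\PP^1$ over the Robba ring.
\end{rmk}

\section{From overconvergence to Lie algebra actions}

\subsection{Formal derivatives}

Let $u=\xi\dx+\eta$ with $\xi\in\Q_p[x]$ and $\eta\in L[x]$. For $z\in D^\dagger$ and $m\geq0$, define
\[
X_{u,m}z=\sum_{0\leq i<p^m}\bigl(\xi(i)t+\xi'(i)(\nabla-it)+\eta(i)\bigr)\,j_{i,m*}z_{i,m}\ \in D_\rig .
\]

\begin{lemma}\label{formal}
As $m\to\infty$, the series $X_{u,m}z$ converges coefficientwise to a formal Laurent series $X_uz$. Let $\ba_n=(f_n,\alpha_n)$ be symbols of level $N_n\to\infty$ such that
\[
p^{-N_n}(f_n-x)\to\xi,\qquad p^{-N_n}(\alpha_n-1)\to\eta\qquad\text{in }L\langle x\rangle .
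\]
Then $p^{-N_n}(\ba_{n*}z-z)$ converges coefficientwise to $X_uz$.
\end{lemma}

\begin{proof}
Let $\ba_n$ be such a sequence. The operator $S_m(\ba_n)$ acts on $j_{i,m*}z_{i,m}$ through the affine symbol $(f_n(i)+f_n'(i)(x-i),\alpha_n(i))$. For fixed $m$, Lemma \ref{norms}(ii) shows that $p^{-N_n}(S_m(\ba_n)z-z)\to X_{u,m}z$ on a circle, and hence coefficientwise. By Lemma \ref{riemann}, each coefficient of $p^{-N_n}(\ba_{n*}z-S_m(\ba_n)z)$ has absolute value $O(p^{-m})$, uniformly in $n$. So both limits exist and agree. Finally, after scaling $u$ so that it has integral coefficients, the symbols $(x+p^n\xi,1+p^n\eta)$ form such a sequence.
\end{proof}

Clearly $X_u$ is $\Q_p$-linear in $u$. It equals $\eta$, $t$, $\nabla$ when $u$ is a constant $\eta$, $\dx$, $x\dx$, respectively. In general, there is no reason for the series $X_uz$ to converge anywhere.

\subsection{A boundedness result}

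Let $\tau$ denote multiplication by $1+T$, and put $u^\tau=\xi(x+1)\dx+\eta(x+1)$. The following proposition is the main step of this section.

\begin{prop}\label{bounded}
Let $e\geq1$, and let $\ba=(f,\alpha)$ be an overconvergent symbol of level $1$ with
\[
f=x+bx^{e+1}+O(x^{e+2}),\qquad\alpha=1+b'x^e+O(x^{e+1}).
\]
Put $u=bx^{e+1}\dx+b'x^e$. There is some $r_1>0$ such that $X_u(M)$ is a bounded subset of $D^I$ for every $I\subset(0,r_1)$. Moreover, on $M$ one has
\[
\psi X_u=p^eX_u\psi,\qquad\tau^{-1}X_u\tau=X_{u^\tau}.
\]
\end{prop}

\begin{proof}
Put $\ba_n=\ba_{0,n}$ and $E_n=\ba_{n*}-1$. The symbol $\ba_n$ is normalized of level $en+1$, and Lemma \ref{formal} applies with $N_n=en$. In the decomposition \eqref{sums} of $\ba_{n*}$ into $p$ terms, the terms with $i\neq0$ are killed by $\psi$. This gives
\begin{equation}\label{psiE}
\psi E_n=E_{n+1}\psi,\qquad\text{and hence}\quad E_{n+1}(M)=\psi(E_n(M)).
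\end{equation}
As $\ba$ is overconvergent, Lemma \ref{baire} applies to both $M$ and $E_0(M)$. So there is $r_1$ such that both are bounded in $D^{\dagger,r}$ for all $r\leq r_1$. By \eqref{psiE}, $E_n(M)\subset D^{\dagger,r}$ for all $n$. Fix $r\leq r_1$, and put
\[
\mu_n=\sup_{y\in E_n(M)}|y|_r .
\]

We claim that $\mu_n=O(p^{-en})$. Let $y\in E_n(M)$, and let $K\geq0$ be an integer. We estimate $|y|_{r/p}$ by splitting the coefficients at $k=-K$. Since $S_0(\ba_n)=1$, Lemma \ref{riemann} with $m=0$ gives
\[
|[y]_k|\,p^{-kr/p}\leq C\,p^{Kr/p}\,p^{-en}\qquad(k\geq-K).
\]
For the other coefficients, the definition of $\mu_n$ gives
\[
|[y]_k|\,p^{-kr/p}\leq p^{-Kr(1-1/p)}\mu_n\qquad(k<-K).
\]
By Lemma \ref{norms}(i), $|\psi y|_r\leq C'|y|_{r/p}$. Therefore
\[
\mu_{n+1}\leq\max\bigl(CC'p^{Kr/p}\,p^{-en},\ C'p^{-Kr(1-1/p)}\mu_n\bigr),
\]
where $C$ and $C'$ depend neither on $n$ nor on $K$. Choose $K$ with $C'p^{-Kr(1-1/p)}\leq p^{-e}$. As $\mu_0$ is finite, the claim follows by induction.

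Thus for $z\in M$, the sequence $p^{-en}E_nz$ is bounded for each norm $|\cdot|_r$ with $r\leq r_1$, uniformly in $z$. It converges coefficientwise to $X_uz$. A sequence which converges coefficientwise and is bounded on an annulus converges on every strictly smaller annulus. So the convergence takes place in $D^I$ for each $I\subset(0,r_1)$, and $X_u(M)$ is bounded there.

The relation with $\psi$ now follows from \eqref{psiE}. Finally, $\tau^{-1}\ba_{n*}\tau$ is the operator of the symbol $(f_n(x+1)-1,\alpha_n(x+1))$, where $\ba_n=(f_n,\alpha_n)$. Applying Lemma \ref{formal} to these symbols gives the relation with $\tau$.
\end{proof}

\subsection{Construction of endomorphisms}

\begin{lemma}\label{endo}
In the situation of Proposition \ref{bounded}, let $P\in L[X]$ be such that the map
\[
c=P(\nabla)-t^eX_u\colon M\to D_\rig
\]
commutes with $\tau$. Then $P(\Theta)\in\End(V)$, and $c$ is the restriction of this endomorphism.
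\end{lemma}

\begin{proof}
By \eqref{relations} and Proposition \ref{bounded}, $c$ also commutes with $\psi$, and $c(M)$ is bounded for $|\cdot|_r$ when $r<r_1$. Let $y=c(z)$ with $z\in M$. Then $y_{i,n}=c(z_{i,n})$ lies in $c(M)$ for all $i$ and $n$. By Lemma \ref{norms}(i), $|y|_{r/p^n}$ is bounded independently of $n$. So the coefficients of $y$ are bounded, that is, $y\in D^\dagger$. Now apply Lemma \ref{sen}(ii).
\end{proof}

\begin{prop}\label{first}
Let $(f,\alpha)$ be an overconvergent symbol on $U$. Then for every $i\in U$,
\[
\frac{f''(i)}{2f'(i)}\,\Theta(\Theta-1)+\frac{\alpha'(i)}{\alpha(i)}\,\Theta\in\End(V).
\]
If $\alpha=1$ and $f$ is not locally affine, then $c_2=\Theta(\Theta-1)$ lies in $\End(V)$, and on $M$
\begin{equation}\label{Lone}
X_{x^2\frac{d}{dx}}=t\partial^2-c_2t^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition \ref{bounded} with $e=1$ to $\ba_{i,n}$, for some large $n$. Here
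\[
b=p^n\frac{f''(i)}{2f'(i)},\qquad b'=p^n\frac{\alpha'(i)}{\alpha(i)} .
\]
On $M$ we get $\tau^{-1}X_u\tau-X_u=b(2\nabla+t)+b'$. Since $\tau^{-1}\partial\tau=\partial+1$, the operator $bt\partial^2+b'\partial$ satisfies the same identity. Hence $b\nabla(\nabla-1)+b'\nabla-tX_u$ commutes with $\tau$, and Lemma \ref{endo} gives the first claim. For the second, choose $i$ with $f''(i)\neq0$, and divide by $b$.
\end{proof}

\begin{prop}\label{second}
Assume that $\End(V)=L$, and that $f_*$ is overconvergent for some $f$ which is not locally fractional linear. Then $\Theta\in L$, or $V$ is de Rham with Hodge--Tate weights in $\{0,1\}$.
\end{prop}

\begin{proof}
By Proposition \ref{first}, $\Theta(\Theta-1)=c_2\in L$. By Theorem \ref{sufficient}(a) with $\kappa=0$, all fractional linear maps are overconvergent. Choose a point at which the Schwarzian derivative of $f$ does not vanish. Composing $f$ with a fractional linear map and rescaling around this point, we obtain an overconvergent symbol $(x+bx^3+O(x^4),1)$ of level $1$ with $b\neq0$.

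Put $Y=X_{x^3\frac{d}{dx}}$. By Proposition \ref{bounded} and \eqref{Lone}, $Y$ maps $M$ to $D_\rig$, and
\[
\tau^{-1}Y\tau-Y=3(t\partial^2-c_2t^{-1})+3\nabla+t .
\]
The operator $t\partial^3-3c_2t^{-1}\partial$ satisfies the same identity. Multiplying by $t^2$, we see that $P(\nabla)-t^2Y$ commutes with $\tau$, where
\[
P=X(X-1)(X-2)-3c_2X .
\]
By Lemma \ref{endo}, there is $c_3\in L$ such that $P(\nabla)-t^2Y=c_3$ on $M$, and
\[
c_3=P(\Theta)=-2c_2(\Theta+1).
\]

If $c_2\neq0$, then $\Theta\in L$. If $c_2=0$, then $t\partial^2$ preserves $D_\rig$ by Lemma \ref{sen}(i). Moreover $c_3=0$, so $t\partial^3=Y$ maps $M$ into $D_\rig$. As $M$ spans $D_\rig$ over $\R$, the Leibniz rule shows that $t\partial^3$ preserves $D_\rig$. We conclude by Lemma \ref{derham}.
\end{proof}

\section{Classification of overconvergent operators}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem A]
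The involution $w_\delta$ is the operator of the symbol $(1/x,\delta)$ on $\Z_p^\times$. For this symbol, $f''/(2f')=-1/x$ and $\alpha'/\alpha=\kappa/x$. So it is $\kappa$-projective, and the condition is sufficient by Theorem \ref{sufficient}(a). It is necessary by Proposition \ref{first}, applied at $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from cases (b) and (c) of Theorem \ref{sufficient}. In part (ii), locally fractional linear maps are overconvergent by case (a) with $\kappa=0$, and no other map is, by Proposition \ref{second}. In part (iii), locally affine maps are overconvergent by \eqref{sums}, and no other map is, by Proposition \ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The condition is sufficient by Theorem \ref{sufficient}(b). For the converse, apply Proposition \ref{first} to the symbol $(x,\alpha)$ at a point where $\alpha'\neq0$.
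\end{proof}

\subsection{A characterization of $p$-divisible groups}

By Sen's theorem, \cite{Sen}, the operator $\Theta$ is a scalar exactly when, after enlarging $L$, inertia acts on some twist of $V$ through a finite group. Apart from this case, invariance under changes of coordinate singles out $p$-divisible groups.

\begin{Cor}\label{pdiv}
Let $V$ be absolutely irreducible with $\Theta\notin L$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a finite extension $K/\Q_p$ such that $V|_{\Gal(\bar{\Q}_p/K)}$ is the rational Tate module of a $p$-divisible group over $\mathcal{O}_K$.
\item[(ii)] Push-forward along every locally analytic local diffeomorphism is overconvergent.
\item[(iii)] Push-forward along $x\mapsto x^2$ on $\Z_p^\times$ is overconvergent.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem B, both (ii) and (iii) say that $V$ is de Rham with Hodge--Tate weights in $\{0,1\}$. This holds under (i).

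Conversely, such a $V$ is potentially semistable by the $p$-adic monodromy theorem (\cite{Ber}, \cite{Ked}). The filtered $(\varphi,N)$-module of its dual has Hodge filtration with jumps in $\{0,1\}$, and hence slopes in $[0,1]$. Suppose that $N\neq0$. As $N$ lowers slopes by $1$, the part of slope $0$ is nonzero and proper. It is weakly admissible and stable under the descent datum, which contradicts irreducibility. So $V$ becomes crystalline over a finite extension $K$. By the theorem of Breuil and Kisin (\cite{Bre}, \cite{Kis}), a crystalline representation with Hodge--Tate weights in $\{0,1\}$ is the rational Tate module of a $p$-divisible group over $\mathcal{O}_K$.
\end{proof}

\end{document}
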